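# A one-step proof of Novikov's Lagrangian theorem for graphs with tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novikov's theorem says that, for a Schrödinger operator on a graph with $k$ tails, the asymptotic data of the solutions of $L\psi=\lambda\psi$ form a Lagrangian subspace $\Lambda$ of a $2k$-dimensional symplectic space. We prove $\Lambda=\Lambda^\perp$ by comparing coefficients in one linear identity. This gives isotropy and maximality together, for vertex and edge operators, and for every real or complex $\lambda$.

## 1. The theorem

Let $\Gamma$ be a finite graph with $k$ half-lines, called tails, attached. The *sites* are either the vertices or the edges of $\Gamma$. Write $(j,n)$ for the $n$-th site of the $j$-th tail. Let $L$ be a real symmetric matrix indexed by the sites. We assume that $L$ is *finitary*: for some $N\ge1$,

$$(L\psi)_{j,n}=\psi_{j,n-1}+\psi_{j,n+1}\qquad(n>N,\ 1\le j\le k).\tag{1}$$

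This includes both classes of operators, (V) and (E), in Novikov's note [1].

Fix $\lambda\in\mathbb K$, where $\mathbb K=\mathbb R$ or $\mathbb C$. A *solution* is a $\mathbb K$-valued function $\psi$ on the sites with $L\psi=\lambda\psi$. No growth condition is imposed. Throughout, $u\cdot v=\sum_i u_iv_i$, without complex conjugation.

The *phase space* $H$ consists of the sequences $\xi=(\xi_n)_{n\ge0}$ in $\mathbb K^k$ satisfying $\xi_{n-1}+\xi_{n+1}=\lambda\xi_n$. Any two consecutive terms are coordinates on $H$. Its symplectic form is

$$\langle\xi,\eta\rangle=\xi_n\cdot\eta_{n+1}-\xi_{n+1}\cdot\eta_n.\tag{2}$$

Substituting the recurrence shows that (2) does not depend on $n$. This is the form used in [1]. Indeed, the basic solutions there satisfy $C_{j0}=1$, $S_{j0}=0$, $S_{j1}=1$, so taking $n=0$ gives $\langle C_i,S_j\rangle=\delta_{ij}$ and $\langle C_i,C_j\rangle=\langle S_i,S_j\rangle=0$.

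On the tails, each solution $\psi$ agrees for $n\ge N$ with a unique $\psi_\infty\in H$. Put

$$\Lambda=\{\psi_\infty: L\psi=\lambda\psi\},\qquad \Lambda^\perp=\{\xi\in H:\langle\xi,\eta\rangle=0\text{ for all }\eta\in\Lambda\}.$$

**Theorem (Novikov).** *For every $\lambda$, the subspace $\Lambda$ is Lagrangian: $\Lambda=\Lambda^\perp$. Equivalently, the form vanishes on $\Lambda$ and $\dim\Lambda=k$.*

The vanishing of the form (isotropy) is Theorem 2 of [1], the main result of that note. The equality $\dim\Lambda=k$ is implicit in its Theorem 3, which is stated there without proof.

## 2. Previous proofs and what is new

The earlier treatments that I know take the following routes.

* **Homology.** Novikov [1; 2, Theorem 3] builds a Wronskian 1-chain from two solutions. He proves that it is a cycle, separately for vertices and for edges. Isotropy then follows from the structure of cycles modulo infinity. In [3, §2] he extends this to higher-order operators. There he obtains the dimension from the further assertion, described as easy to see, that $\Lambda$ is cut out by $\frac12\dim H$ equations.
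* **Green's identity and symplectic reduction.** For metric graphs, Harmer [4, §2] proves isotropy from the boundary form. He then finds the dimension by reducing a Lagrangian subspace of a larger symplectic space. Sabot [5] applies such reduction to symmetric matrices on finite networks, following Colin de Verdière.
* **Schur complements.** Childs and Gosset [6, §II] prove the closely related unitarity of the scattering matrix by solving for the interior values. Their formula uses the resolvent of the interior block. It is continued as a rational function, and eigenfunctions confined to the interior are treated separately.

The most economical version of these arguments has two parts: Green's identity for isotropy, then a dimension count for maximality. The count has to allow for nonzero solutions with $\psi_\infty=0$.

**What is new** is a proof of Novikov's theorem that has no second part. A linear relation satisfied by all asymptotic data is a linear combination of the equations. Because $L$ is symmetric, *the multipliers in that combination are themselves a solution*. Each step is an equivalence, so both inclusions are proved at once.

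The linear algebra involved is classical. The same principle is used by Cervera, van der Schaft and Baños [7] to show that a composition of Dirac structures is a Dirac structure. I claim only its direct application to Novikov's theorem, which I have not seen in the literature.

## 3. The proof

We use the multiplier rule:

> A linear form $\ell(w)$ vanishes on all solutions of a finite linear system $Qw=0$ if and only if it is a linear combination of the equations, that is, $\ell(w)=z\cdot Qw$ for some $z$ and all $w$.

(If $\ell$ vanishes on $\ker Q$, then $Qw\mapsto\ell(w)$ is a well-defined linear form on the image of $Q$. Extend it to get $z$. The converse is immediate.)

**Notation.** Let $F$ be the finite set of all sites except the $(j,n)$ with $n>N$. For a function $\psi$, put $x=\psi|_F$ and $y=(\psi_{j,N+1})_{j=1}^k$. By (1) and symmetry, the equations $L\psi=\lambda\psi$ at the sites of $F$ read

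$$Ax+By=0.\tag{3}$$

Here $A=A^{\mathsf T}$ is the $F\times F$ block of $L-\lambda$, and $B$ places $y_j$ at the site $(j,N)$. The other equations only continue $\psi$ along the tails by recursion. So solutions are the same as pairs $(x,y)$ satisfying (3). In the coordinates $(\xi_N,\xi_{N+1})$ on $H$, we have

$$\psi_\infty=(B^{\mathsf T}x,\;y).$$

**Proof of the Theorem.** By (2), a vector $(u,v)\in H$ lies in $\Lambda^\perp$ if and only if the linear form $u\cdot y-v\cdot B^{\mathsf T}x$ vanishes on all solutions of (3). By the multiplier rule, this holds if and only if there is $z\in\mathbb K^F$ with

$$u\cdot y-v\cdot B^{\mathsf T}x=z\cdot(Ax+By)\qquad\text{for all }x,y.\tag{4}$$

Comparing the coefficients of $x$ and $y$, and using $A^{\mathsf T}=A$, we see that (4) is equivalent to

$$Az+Bv=0,\qquad B^{\mathsf T}z=u.$$

This says that $(z,v)$ is a solution with asymptotic data $(u,v)$. Such a $z$ exists if and only if $(u,v)\in\Lambda$. ∎

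## 4. Comparison with the two-part argument

The proof uses no chains, homology, auxiliary symplectic space or matrix inverse. It makes no distinction between vertices and edges. The thresholds $\lambda=\pm2$ and the singular eigenvalues need no separate treatment.

Read from bottom to top, the proof is Green's identity. That direction alone gives isotropy, and I do not claim to shorten Green's identity itself. The saving is that the same lines, read from top to bottom, replace the whole dimension argument.

That argument needs more than the observation that (3) has $k$ more unknowns than equations. For example, take $k=1$ and the nonsymmetric system

$$A=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}1\\0\end{pmatrix}.$$

Then (3) says $y=x_1=0$. The solution space has dimension $k$ and its asymptotic data are isotropic, yet $\Lambda=0$. A proof by counting therefore has to use symmetry a second time, to match the solutions with $\psi_\infty=0$ against the dependencies among the equations. In §3 these solutions only make $z$ non-unique, which does not affect the argument.

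## 5. Consequences

For completeness, we derive Theorem 3 of [1] and the unitarity of scattering. Nothing in this section is needed for the proof above.

### The number of solutions

As in [1], suppose that $\Gamma$ has no vertices of degree one. Write it as a finite base $\Gamma'$ with disjoint infinite trees attached at their roots, which are called *nests*. Let $L'$ be the block of $L$ on the sites of $\Gamma'$. Let $Z_\lambda$ be the space of finitely supported solutions.

**Corollary 1.** *The kernel of $\psi\mapsto\psi_\infty$ is $Z_\lambda$, and the space of all solutions has dimension $k+\dim Z_\lambda$.*

*Suppose also that $L$ couples only neighbouring sites, and that the couplings between neighbouring sites of each tree are nonzero. Then $Z_\lambda$ consists of the extensions by zero of those solutions of $L'\phi=\lambda\phi$ that satisfy the following nest condition:*

* *for vertices, $\phi=0$ at every nest;*
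* *for edges, $\sum_{R'\subset\Gamma'}L_{RR'}\phi_{R'}=0$ for every tree edge $R$ at a nest.*

*Proof.* An element of $H$ that vanishes for large $n$ is zero. So $\psi_\infty=0$ exactly when $\psi$ has finite support, and the dimension formula follows from $\dim\Lambda=k$.

Suppose that $\psi\in Z_\lambda$ is nonzero somewhere on one of the trees. Choose a site $s$ of that tree with $\psi_s\ne0$, as far from the root as possible. There are no leaves, so $s$ has a neighbour $t$ one step farther out. The site $t$ and all its neighbours other than $s$ are farther from the root than $s$. The equation at $t$ therefore reads $L_{ts}\psi_s=0$, a contradiction.

Thus $\psi$ vanishes on the trees, including the nests in the vertex case. For such a function, the equations on the base are $L'\phi=\lambda\phi$, where $\phi=\psi|_{\Gamma'}$. The remaining equations hold automatically, except at the tree edges touching a nest in the edge case. There they are the stated sums. ∎

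Some nonvanishing assumption on the couplings, tacit in [1], is needed for the second statement. A tree site decoupled from all its neighbours carries an eigenfunction unrelated to the base.

### The scattering matrix

Let $-2<\lambda<2$ and $\mathbb K=\mathbb C$. Write $\lambda=a+a^{-1}$ with $|a|=1$, and write elements of $H$ as $\xi_n=a^{-n}p+a^nq$ with $p,q\in\mathbb C^k$.

**Corollary 2** (compare [2, Corollary 2]). *For every such $\lambda$, including embedded eigenvalues, $\Lambda=\{q=Sp\}$ for a unique matrix $S$. This matrix is unitary and symmetric.*

*Proof.* By (2),
$$\langle\xi,\xi'\rangle=(a-a^{-1})(p\cdot q'-q\cdot p').$$
Since $L$ and $\lambda$ are real, $\xi\in\Lambda$ implies $\bar\xi\in\Lambda$. The amplitudes of $\bar\xi$ are $(\bar q,\bar p)$, so $\langle\xi,\bar\xi\rangle=0$ gives $\|p\|=\|q\|$. Hence $\xi\mapsto p$ is injective on $\Lambda$, and it is bijective because $\dim\Lambda=k$. So $q=Sp$ with $S$ unitary. Isotropy gives $p\cdot Sp'=Sp\cdot p'$, so $S$ is symmetric. ∎

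### More general tails

The proof of the Theorem did not use the particular form of $B$. Suppose that the tail sites are grouped into layers of $m$ sites, that $L$ is symmetric, and that

$$(L\psi)_n=b_{n-1}^{\mathsf T}\psi_{n-1}+c_n\psi_n+b_n\psi_{n+1}\qquad(n>N),$$

where the $m\times m$ matrices $b_n$, $n\ge N$, are invertible. Let $H$ be the space of sequences $(\xi_n)_{n\ge N}$ solving the eigenvalue equation for $n>N$. It has coordinates $(u,v)=(b_N^{\mathsf T}\xi_N,\xi_{N+1})$, in which the Wronskian form is $u\cdot v'-v\cdot u'$.

Now $B$ places $b_Ny$ on layer $N$, and again $\psi_\infty=(B^{\mathsf T}x,y)$. The proof in §3 gives $\Lambda=\Lambda^\perp$ word for word. After grouping consecutive sites into layers, this applies to vector-valued and higher-order tails with invertible leading coefficients, as considered in [3].
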